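\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\bf Ensembles of Hyperbolic PDEs:\\ Backstepping from One Energy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alleaume and Krstic showed that a continuum of transport PDEs, coupled to one counter-convecting PDE, is exponentially stabilized by a scalar backstepping feedback. We give a short proof of their theorem, under the same hypotheses and for the same feedback. The backstepping state equals a future value of the state at the unactuated boundary, and the feedback sets that value to zero. One energy identity does the rest. Used forward in time, it yields the kernel by the Riesz representation theorem. Used forward in space, it shows that the closed-loop state vanishes in finite time. The proof needs no cascade kernels, inverse transformation, Lyapunov function or successive approximations. As a complement, we show that the kernel is continuous when the coupling coefficients are, and that it can be unbounded otherwise.
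\end{abstract}

\section{Introduction}

This paper simplifies the proof of the main result of \cite{AK}, the stabilization of an ensemble of hyperbolic PDEs by a single boundary input.

\paragraph{Backstepping for hyperbolic PDEs and their ensembles}
Backstepping feedback was designed for two coupled transport equations in \cite{CVKB}, for $n+1$ equations in \cite{DVK}, and for $n+m$ equations in \cite{HDVK}, where convergence is in finite time. Alleaume and Krstic \cite{AK} replaced the $n$ equations of \cite{DVK} by a continuum. Their proof solves the kernel PDEs by successive approximations, after a study of how the characteristics depend on the ensemble variable. It then constructs two cascade kernels and an inverse kernel, and tunes a Lyapunov function for the target system. Humaloja and Bekiaris-Liberis extended this line of proof to a continuum coupled with $m$ equations \cite{HB1} and with a second continuum \cite{HB2}. In \cite{HB1} they also prove closed-loop well-posedness.

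\paragraph{From target systems to prediction}
The work closest in spirit to ours is that of Strecker and Aamo \cite{SA}, continued in \cite{SAC}. They control finite semilinear systems by predicting the state along the characteristic that carries the input, and they recover backstepping in the linear $2\times2$ case. Lemma~\ref{lem:pred} is an ensemble version of their idea. Lemma~\ref{lem:side} is an energy form of the classical exchange of $t$ and $x$; see \cite{LR} and the survey \cite{HO}. Bounding a trace by an energy estimate is likewise a standard step in boundary control \cite{TW}.

\paragraph{Organization}
Section~\ref{sec:model} gives the model and the energy identity. Section~\ref{sec:design} states the theorem, Section~\ref{sec:stab} proves stability, and Section~\ref{sec:kernel} constructs the kernel. Two routine verifications are in the Appendix. Sections~\ref{sec:cont} and~\ref{sec:example} concern the continuity of the kernel and are not used in the proof of the theorem.

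\paragraph{Contribution}
We combine the ideas above into a proof that follows only one family of characteristics, the one that does not depend on the ensemble variable. The kernel comes from a single estimate, and stability from a second. The conclusion is stronger than that of \cite[Thm.~1]{AK}, since the state vanishes in finite time. No result of \cite{AK} is used.

\section{Hyperbolic PDE Ensemble with a Scalar Input}
\label{sec:model}

Let $E=L^2(0,1)$ be the space of functions of the ensemble variable $y$, with inner product $\ip{\cdot}{\cdot}$. We write $|\cdot|$ for the norm of $\RR$, $E$ or $E\times\RR$. The state $w=(u,v)$ takes values in $E\times\RR$ and obeys, for $t\ge0$ and $x\in[0,1]$,
\begin{align}
u_t+L(x)u_x&=\Theta(x)u+W(x)v, \label{u}\\
v_t-\mu(x)v_x&=\ip{\Xi(x)}{u}, \label{v}\\
u(t,0)&=q\,v(t,0), \label{bc0}\\
v(t,1)&=U(t). \label{bc1}
\end{align}
Here $L(x)$ is multiplication by $\lambda(x,\cdot)$. Throughout, we assume
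\begin{equation}\label{H}
\begin{gathered}
\lambda\in C^1([0,1]^2),\quad \mu\in C^1([0,1]),\quad \lambda,\mu>0,\quad q\in E,\\
W,\Xi\in C([0,1];E),\quad \Theta\in C([0,1];\mathcal L(E)).
\end{gathered}
\end{equation}
These are the hypotheses of \cite[Thm.~1]{AK}, with $\Xi$ read for the misprinted first $\Theta$ and with $\lambda$ as in \cite[Thm.~3]{AK}. We need the travel times
\[
\tau(x)=\int_0^x\frac{ds}{\mu(s)},\qquad
\sigma(x)=\int_0^x\frac{ds}{\lambda_0(s)},
\]
where $\lambda_0(s)=\min_y\lambda(s,y)$. The letter $C$ denotes constants that depend only on the coefficients.

A \emph{classical solution} is a function $w\in C^1([0,\infty)\times[0,1];E\times\RR)$ that satisfies \eqref{u}--\eqref{bc0}, with any input. For $N\in\RR$, set
\[
\rho_N=\ip{L^{-1}u}{u}+Nv^2/\mu,\qquad j_N=|u|^2-Nv^2.
\]
Multiplying \eqref{u} by $2L^{-1}u$ and \eqref{v} by $2Nv/\mu$ gives the energy identity
\begin{align}
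\partial_t\rho_N+\partial_xj_N
&=2\ip{L^{-1}u}{\Theta u+Wv}+\frac{2N}{\mu}v\ip{\Xi}{u}\notag\\
&\le C|w|^2. \label{energy}
\end{align}
We use two values of $N$. For $N=-1$, the flux $j_{-1}$ equals $|w|^2$. For $N=1+|q|^2$ we drop the subscript. Then $\rho$ is comparable to $|w|^2$, and $j(t,0)\le0$ by \eqref{bc0}.

The state space is $X=L^2(0,1;E\times\RR)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $D$ be the set of $z=(p,r)\in H^1(0,1;E\times\RR)$ with $p(0)=q\,r(0)$, and put
\[
Az=\big(-Lp'+\Theta p+Wr,\ \mu r'+\ip{\Xi}{p}\big).
\]
For $g\in X$, the feedback $U(t)=(g,w(t))$ corresponds to the restriction $A_g$ of $A$ to
\[
D_g=\{z\in D:\ r(1)=(g,z)\}.
\]
Let $D_g^\infty$ be the intersection of the domains of all powers of $A_g$. The following standard fact, proved in Appendix~\ref{app:wp}, lets us compute with classical solutions only.

\begin{lemma}\label{lem:wp}
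For every $g\in X$, the operator $A_g$ generates a strongly continuous semigroup $S_g$ on $X$. The space $D_g^\infty$ is dense in $X$, and dense in $D_g$ for the $H^1$ norm. For $z\in D_g^\infty$, the function $w(t)=S_g(t)z$ is a classical solution.
\end{lemma}

\section{Backstepping Design}
\label{sec:design}

The design of \cite{AK} uses a kernel $k^*=(k,\tilde k)$, with values in $E\times\RR$, on $\T=\{0\le\xi\le x\le1\}$. In divergence form, the kernel equations are
\begin{align}
\mu(x)k_x-\big(L(\xi)k\big)_\xi&=\Theta(\xi)^\top k+\Xi(\xi)\tilde k, \label{k1}\\
\mu(x)\tilde k_x+\big(\mu(\xi)\tilde k\big)_\xi&=\ip{W(\xi)}{k}, \label{k2}\\
\big(L(x)+\mu(x)\big)k(x,x)&=-\Xi(x), \label{k3}\\
\mu(0)\tilde k(x,0)&=\ip{q}{L(0)k(x,0)}. \label{k4}
\end{align}
A \emph{continuous solution} is a function $k^*\in C(\T;E\times\RR)$ that satisfies \eqref{k1}, \eqref{k2} in the sense of distributions inside $\T$, and \eqref{k3}, \eqref{k4} at every $x$. This covers $C^1$ solutions, as well as the continuous solutions along characteristics considered in \cite{AK}.

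We extend $k^*$ by zero to $\xi>x$ and write $k^*(x)=k^*(x,\cdot)\in X$. The backstepping state and the control law are then
\begin{align}
\beta(t,x)&=v(t,x)-(k^*(x),w(t)), \label{beta}\\
U(t)&=(k^*(1),w(t)). \label{law}
\end{align}

We use the kernel equations only in integrated form. A \emph{weak solution} is a weakly continuous map $k^*:[0,1]\to X$, with $k^*(x)$ supported in $[0,x]$, such that
\begin{equation}\label{weak}
(k^*(x),z)=\int_0^x\Big[(k^*(s),Az)-\ip{\Xi(s)}{p(s)}\Big]\frac{ds}{\mu(s)}
\end{equation}
for all $x\in[0,1]$ and all $z=(p,r)\in D$ of class $C^1$. One integration by parts (Appendix~\ref{app:green}) shows that every continuous solution is a weak solution.

\begin{theorem}[Closed-loop stability]\label{thm:main}
Assume \eqref{H}. The kernel equations \eqref{k1}--\eqref{k4} have exactly one weak solution $k^*$, and every continuous solution coincides with it. The closed loop \eqref{u}--\eqref{bc1}, \eqref{law} is well posed on $X$, and its solutions satisfy
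\[
w(t)=0\quad\text{for } t\ge T:=\tau(1)+\sigma(1).
\]
Moreover, for every $\varepsilon>0$ there is a constant $M_\varepsilon$ such that
\[
\|w(t)\|\le M_\varepsilon e^{-\varepsilon t}\|w(0)\|,\qquad t\ge0,\ \ w(0)\in X.
\]
\end{theorem}

This contains \cite[Thm.~1]{AK}, which asserts exponential stability in the same norm when $k^*$ is a continuous solution.

\section{Proof of Stability (Theorem~\ref{thm:main})}
\label{sec:stab}

There are two steps. The feedback makes the state vanish at $x=0$, and this forces it to vanish everywhere. Given $x$, define $\chi(t)$ for $0\le t\le\tau(x)$ by
\begin{equation}\label{chi}
\tau(\chi(t))=\tau(x)-t .
\end{equation}
Thus $\dot\chi=-\mu(\chi)$, and $\chi$ is the characteristic of \eqref{v} that runs from $x$ to $0$.

\begin{lemma}[Prediction]\label{lem:pred}
If $k^*$ is a weak solution and $w$ is a classical solution, then $\beta(t,x)=v(t+\tau(x),0)$.
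\end{lemma}

\emph{Proof}: By time invariance, it suffices to prove $\beta(0,x)=v(\tau(x),0)$. Equation \eqref{v} gives
\[
\frac{d}{dt}v(t,\chi(t))=\ip{\Xi(\chi)}{u(t,\chi)}.
\]
The map $t\mapsto w(t)$ is $C^1$ in $X$, the map $k^*$ is weakly continuous, and \eqref{weak} applies with $z=w(t)$. The product rule therefore gives
\begin{align*}
\frac{d}{dt}\big(k^*(\chi(t)),w(t)\big)
&=(k^*(\chi),w_t-Aw)+\ip{\Xi(\chi)}{u(t,\chi)}\\
&=\ip{\Xi(\chi)}{u(t,\chi)}.
\end{align*}
So $\beta(t,\chi(t))$ is constant. At $t=\tau(x)$ it equals $v(\tau(x),0)$, because $k^*(0)=0$. \hfill$\blacksquare$

\begin{lemma}[Propagation in $x$]\label{lem:side}
If a classical solution satisfies $v(t,0)=0$ for $t\ge t_0\ge0$, then $w(t,x)=0$ for $t\ge t_0+\sigma(x)$.
\end{lemma}

\emph{Proof}: Fix $t_1>t_0+T$. Put $a(x)=t_0+\sigma(x)$, $b(x)=t_1-\tau(x)$ and
\[
e(x)=\int_{a(x)}^{b(x)}|w(t,x)|^2\,dt .
\]
By \eqref{energy} with $N=-1$,
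\[
e'\le Ce-\Big[\frac{|w|^2}{\mu}+\rho_{-1}\Big]_{t=b}
-\Big[\frac{|w|^2}{\lambda_0}-\rho_{-1}\Big]_{t=a}.
\]
Both brackets are nonnegative, since $-|w|^2/\mu\le\rho_{-1}\le|w|^2/\lambda_0$. Also $e(0)=0$, by the hypothesis and \eqref{bc0}. Hence $e\equiv0$. Now let $t_1\to\infty$. \hfill$\blacksquare$

\medskip
\emph{Proof of Theorem~\ref{thm:main}}: Theorem~\ref{thm:kernel} below provides the unique weak solution $k^*$, and by Appendix~\ref{app:green} any continuous solution equals it. Let $g=k^*(1)$. By Lemma~\ref{lem:wp}, the closed loop is well posed, with solutions $w(t)=S_g(t)z$.

Take $z\in D_g^\infty$. The control law says that $\beta(t,1)=0$ for all $t\ge0$. By Lemma~\ref{lem:pred}, $v(t,0)=0$ for $t\ge\tau(1)$. By Lemma~\ref{lem:side}, $w(t)=0$ for $t\ge T$. Density now gives $S_g(t)=0$ for $t\ge T$, so we may take $M_\varepsilon=e^{\varepsilon T}\sup_{0\le t\le T}\|S_g(t)\|$. \hfill$\blacksquare$

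\section{Existence and Uniqueness of the Kernel}
\label{sec:kernel}

Lemma~\ref{lem:pred} says that $(k^*(x),w(0))$ must equal $v(0,x)-v(\tau(x),0)$. We take this as the definition of $k^*$ and check that it makes sense.

\begin{theorem}[Kernel well-posedness]\label{thm:kernel}
Under \eqref{H}, the kernel equations have exactly one weak solution.
\end{theorem}

\emph{Proof}: For $z=(p,r)\in D_0^\infty$, let $w=(u,v)=S_0(\cdot)z$ be the solution with zero input. By Lemma~\ref{lem:pred}, any weak solution satisfies $(k^*(x),z)=r(x)-v(\tau(x),0)$. Since $D_0^\infty$ is dense, this proves uniqueness.

For existence, define, with $\chi$ as in \eqref{chi},
\begin{align}
\Lambda_xz&=-\int_0^{\tau(x)}\ip{\Xi(\chi(t))}{u(t,\chi(t))}\,dt\notag\\
&=-\int_0^x\ip{\Xi(s)}{u(\tau(x)-\tau(s),s)}\frac{ds}{\mu(s)}. \label{Lambda}
\end{align}

\emph{Boundedness.} Let $I(t)=\int_0^{\chi(t)}\rho(t,s)\,ds$. We have $j(t,0)\le0$ and $\mu\rho+j=\mu\ip{L^{-1}u}{u}+|u|^2\ge|u|^2$. Hence \eqref{energy} gives
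\[
\dot I\le CI-(\mu\rho+j)(t,\chi(t))\le CI-|u(t,\chi(t))|^2 .
\]
Multiplying by $e^{-Ct}$ and integrating,
\[
\int_0^{\tau(x)}|u(t,\chi(t))|^2\,dt\le e^{C\tau(1)}I(0).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{bound}
|\Lambda_xz|^2\le C\int_0^x|z(s)|^2\,ds .
\end{equation}
So $\Lambda_x$ extends to $X$, and the Riesz theorem gives $k^*(x)\in X$ with $\Lambda_xz=(k^*(x),z)$. By \eqref{bound}, $k^*(x)$ is supported in $[0,x]$ and is bounded uniformly in $x$. It is weakly continuous in $x$, because \eqref{Lambda} is continuous in $x$ for $z$ in a dense set.

\emph{The kernel equations.} For $z\in D_0^\infty$ we have $Az\in D_0^\infty$ and $w_t=S_0(t)Az$. Differentiating \eqref{Lambda} therefore gives
\[
\mu(x)\frac{d}{dx}\Lambda_xz=\Lambda_x(Az)-\ip{\Xi(x)}{p(x)} .
\]
This is \eqref{weak} for $z\in D_0^\infty$. Both sides of \eqref{weak} are continuous in the $H^1$ norm of $z$, so it holds on $D_0$. For $x<1$, any $z\in D$ agrees on $[0,x]$ with an element of $D_0$, and \eqref{weak} involves only the restriction of $z$ to $[0,x]$. So \eqref{weak} holds on $D$ for $x<1$, and by continuity for $x=1$. \hfill$\blacksquare$

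\section{Continuity of the Kernel}
\label{sec:cont}

The proof of Theorem~\ref{thm:main} does not need a continuous kernel. For completeness, we show that continuous coupling coefficients produce one. This is the classical argument along characteristics, shortened by explicit travel times and by Bielecki's weighted norm.

\begin{proposition}\label{prop:cont}
Assume \eqref{H}. Suppose also that $\Xi\in C([0,1]^2)$ and that $\Theta(x)$ is an integral operator with kernel $\theta(x,\cdot,\cdot)$, where $\theta\in C([0,1]^3)$. Then $k^*$ is a continuous solution, and $k$ is jointly continuous in $(x,\xi,y)$.
\end{proposition}

\emph{Proof}: Use $t=\tau(x)$ in place of $x$, so that $\T$ becomes $\Delta=\{\tau(\xi)\le t\le\tau(1)\}$. Let $\phi_y(\xi)=\int_0^\xi ds/\lambda(s,y)$, and let $m\in[\xi,1]$ be the unique root of
\[
\tau(m)+\phi_y(m)=t+\phi_y(\xi).
\]
The function $m(t,\xi,y)$ has a compact graph, so it is continuous. Along characteristics, \eqref{k1}--\eqref{k4} read
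\begin{align*}
\mu(\xi)\tilde k(t,\xi)={}&\ip{q}{L(0)k(t-\tau(\xi),0)}\\
&+\int_0^\xi\ip{W(s)}{k(t-\tau(\xi)+\tau(s),s)}\,ds,\\
\lambda(\xi,y)k(t,\xi,y)={}&-\frac{\lambda(m,y)\,\Xi(m,y)}{\lambda(m,y)+\mu(m)}\\
&+\int_\xi^mF(t+\phi_y(\xi)-\phi_y(s),s,y)\,ds,
\end{align*}
where $F=\Theta^\top k+\Xi\tilde k$. The first equation expresses $\tilde k$ through $k$. The second is then a fixed-point equation in $C(\Delta\times[0,1])$, which we equip with the norm $\|k\|_\omega=\max e^{-\omega t}|k(t,\xi,y)|$ for $\omega>0$.

The first equation gives $\|F\|_\omega\le C\|k\|_\omega$, with $C$ independent of $\omega$. Since $\phi_y(s)-\phi_y(\xi)\ge(s-\xi)/\max\lambda$, the last integral has norm at most $(\max\lambda)\|F\|_\omega/\omega$. For large $\omega$ the map is thus a contraction. Its fixed point is a continuous solution, and it equals $k^*$ by Theorem~\ref{thm:main}. \hfill$\blacksquare$

\section{An Example with an Unbounded Kernel}
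\label{sec:example}

Some assumption beyond \eqref{H} is needed in Proposition~\ref{prop:cont}. Take $\mu=1$, $\lambda=1+y$, $\Theta=0$, $W=0$, $q=0$ and
\[
\Xi(x,y)=|x-h(y)|^{-1/4},\qquad h(y)=\frac{1+y}{2+y}.
\]
Since $h'$ is bounded away from zero and translation is continuous in $L^2_{\rm loc}$, we have $\Xi\in C([0,1];E)$. So \eqref{H} holds.

Here $u(t,s,y)=p(s-(1+y)t,y)$ for $s>(1+y)t$, and $u=0$ otherwise. Substituting $s=h(y)+\xi/(2+y)$ in \eqref{Lambda} with $x=1$ gives
\[
k(1,\xi,y)=-\xi^{-1/4}(2+y)^{-3/4},\qquad \tilde k(1,\xi)=0 .
\]
This gain belongs to $X$, but its norm in $E$ is unbounded as $\xi\to0$. By the uniqueness in Theorem~\ref{thm:main}, no continuous solution exists.

Consequently, the existence of a continuous solution, stated in \cite[Thm.~3]{AK} for continuous $E$-valued data, needs an additional hypothesis such as that of Proposition~\ref{prop:cont}. The reason is that the foot of a characteristic depends on $y$, and a bound in $C([0,1];E)$ does not control traces on such curves. Stabilization is unaffected, since Theorem~\ref{thm:main} applies to this example as well.

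\section{Conclusions and Open Problems}

The stabilization theorem of \cite{AK} follows from the prediction formula of Lemma~\ref{lem:pred} and the identity \eqref{energy}. The proof of Theorem~\ref{thm:main} uses only that $L(x)$ is self-adjoint, uniformly positive and norm-continuous in $x$. It therefore applies to any separable Hilbert space $E$, with $\lambda_0(x)$ the bottom of the spectrum of $L(x)$. This includes ensembles with several parameters.

The argument does rely on a single counter-convecting speed. Whether it can be adapted to the systems of \cite{HB1,HB2} remains to be seen. We also make no claim that the time $T$ is minimal.

\appendices

\section{Well-Posedness (Lemma~\ref{lem:wp})}
\label{app:wp}

We use two textbook facts.
\begin{itemize}
\item Let $B$ be a linear operator on a Hilbert space with inner product $[\cdot,\cdot]$. If $[Bz,z]\le c[z,z]$ on its domain and $\omega-B$ is onto for some $\omega>c$, then $B$ is densely defined and generates a strongly continuous semigroup (Lumer--Phillips; \cite[Cor.~II.3.20]{EN}).
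\item For a generator $B$, the intersection of the domains of all the $B^n$ is dense in the domain of $B$ for the graph norm \cite[Prop.~II.1.8]{EN}.
\end{itemize}

Give $X$ the equivalent inner product defined by $[z,z]=\int_0^1\rho\,dx$. For $z\in D_g$, the computation \eqref{energy}, with $Az$ in place of $w_t$, yields
\begin{align*}
2[Az,z]&\le j(0)-j(1)+C\|z\|^2\\
&\le(1+|q|^2)(g,z)^2+C\|z\|^2\le2c[z,z]
\end{align*}
for some $c$ that depends on $g$.

Fix $\omega>c$ and $f\in X$. The equation $\omega z-Az=f$ is a linear ODE in $E\times\RR$, and its coefficients are continuous once it is solved for $z'$. Let $z_1\in D$ be its solution with $z_1(0)=0$. Let $z_2\in D$ solve the homogeneous equation with $z_2(0)=(q,1)$. Put $\ell(z)=r(1)-(g,z)$. Then $\ell(z_2)\ne0$, for otherwise $z_2$ would be an eigenvector of $A_g$ with eigenvalue $\omega>c$. Hence $z_1-\ell(z_1)z_2/\ell(z_2)$ lies in $D_g$ and solves the equation. So $A_g$ is a generator.

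The graph norm of $A_g$ is equivalent to the $H^1$ norm, so the density statements follow from the two facts. For $z\in D_g^\infty$, the orbit $S_g(t)z$ is $C^1$ in $t$ with values in $H^1$. Thus $w$ and $w_t$ are jointly continuous in $(t,x)$, and by \eqref{u}, \eqref{v} so is $w_x$. \hfill$\blacksquare$

\section{Continuous Solutions Are Weak Solutions}
\label{app:green}

Let $k^*$ be a continuous solution. Its extension by zero is continuous from $[0,1]$ to $X$. For $z=(p,r)\in D$ of class $C^1$, define on $\T$
\begin{align*}
P(s,\xi)&=\ip{k(s,\xi)}{p(\xi)}+\tilde k(s,\xi)r(\xi),\\
Q(s,\xi)&=\ip{L(\xi)k(s,\xi)}{p(\xi)}-\mu(\xi)\tilde k(s,\xi)r(\xi).
\end{align*}
By \eqref{k1} and \eqref{k2}, in the sense of distributions,
\[
\mu(s)P_s-Q_\xi=\ip{k}{-Lp'+\Theta p+Wr}+\tilde k\big(\mu r'+\ip{\Xi}{p}\big),
\]
where the coefficients on the right are evaluated at $\xi$. The integral of the right side over $0\le\xi\le s$ is $(k^*(s),Az)$. By \eqref{k3} and \eqref{k4},
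\[
\mu(s)P(s,s)+Q(s,s)=-\ip{\Xi(s)}{p(s)},\qquad Q(s,0)=0 .
\]
Divide the differential identity by $\mu(s)$ and integrate over $0\le\xi\le s\le x$. Green's formula gives
\[
(k^*(x),z)+\int_0^x\ip{\Xi(s)}{p(s)}\frac{ds}{\mu(s)}
=\int_0^x(k^*(s),Az)\frac{ds}{\mu(s)},
\]
which is \eqref{weak}. Green's formula applies because the field $(P,-Q/\mu(s))$ and its divergence are continuous on $\T$: mollify, integrate over a slightly smaller triangle, and pass to the limit. \hfill$\blacksquare$

\end{document}
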